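\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\A{\mathscr A}
\def\C{\mathbb C}
\def\Dom{\mathcal D}
\def\E{\mathfrak E}
\def\Hil{\mathcal H}
\def\M{\mathfrak M}
\def\N{\mathbb N}
\def\Oh{\mathcal O}
\def\Rat{\mathscr R}
\def\Sing{\mathcal E}
\def\ga{\mathfrak a}
\def\gb{\mathfrak b}
\def\eps{\varepsilon}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Determinants and resolvents of cone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

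\begin{abstract}
We give a short proof of the theorem of Gil, Krainer, and Mendoza on the complete asymptotic expansion of the resolvent trace of an elliptic cone operator with arbitrary domain. We start from the same reduction to a finite matrix, but replace their study of a flow on the Grassmannian of domains by a crude lower bound for one determinant. Cramer's rule then gives the expansion on a single ray, and the Phragm\'en--Lindel\"of principle carries it to the whole sector.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GKM}, Gil, Krainer, and Mendoza proved that the trace of a high power of the resolvent of an elliptic cone operator has a complete asymptotic expansion for every domain that satisfies the natural ray conditions. Their earlier papers \cite{GKM2,GKM5a} had reduced the question to the inversion of a finite matrix $F_D(\lambda)$ and had settled it for stationary domains. For general domains the inversion was achieved in \cite{GKM} by determining the limit sets of a flow on a Grassmannian. Here we reprove the theorem without that analysis. The main ingredient is Proposition~\ref{LowerBound}, an elementary estimate for a determinant.

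Let $M$ be a compact $n$-manifold with boundary $Y$ and boundary defining function $x$, let $E\to M$ be a Hermitian vector bundle, and let $A\in x^{-m}\Diff_b^m(M;E)$, $m\in\N$, be a $c$-elliptic cone operator. Our terminology is that of \cite[Section 2]{GKM5a}. After conjugation by a power of $x$ we may let $A$ act in $\Hil=x^{-m/2}L^2_b(M;E)$. Its closed extensions $A_\Dom$ have domains $\Dom_{\min}\subset\Dom\subset\Dom_{\max}$.

Freezing the coefficients of $x^mA$ at the boundary gives the model operator $A_\wedge$ in $\Hil_\wedge=x^{-m/2}L^2_b(Y^\wedge;E)$, where $Y^\wedge=[0,\infty)\times Y$. The dilations $\kappa_\varrho u(x,y)=\varrho^{m/2}u(\varrho x,y)$ are unitary on $\Hil_\wedge$ and satisfy
\begin{equation}\label{Homogeneity}
(A_\wedge-\varrho^m\lambda)\kappa_\varrho=\varrho^m\kappa_\varrho(A_\wedge-\lambda),\qquad \varrho>0.
\end{equation}
They therefore act on the finite-dimensional space $\Sing=\Dom_{\wedge,\max}/\Dom_{\wedge,\min}$. We identify $\Dom_{\max}/\Dom_{\min}$ with $\Sing$ by the natural isomorphism $\theta$ of \cite{GKM1}. A domain $\Dom$ then determines a subspace $D=\Dom/\Dom_{\min}$ of $\Sing$, and with it a domain $\Dom_\wedge$ for $A_\wedge$. It is called stationary if $D$ is invariant under all $\kappa_\varrho$.

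Let $\Lambda\neq\C$ be a closed sector, and put $\Lambda_R=\{\lambda\in\Lambda:|\lambda|\geq R\}$. One says that $\Lambda$ is a sector of minimal growth for an operator if its resolvent exists on some $\Lambda_R$ and is $\Oh(|\lambda|^{-1})$ there. The ray conditions are:
\begin{equation}\label{RayConditions}
\parbox{105mm}{no eigenvalue of the $c$-symbol of $A$ on ${}^cT^*M\setminus0$ lies in $\Lambda$, and $\Lambda$ is a sector of minimal growth for $A_{\wedge,\Dom_\wedge}$.}
\end{equation}
The shape of the expansion is governed by the finite part
\[
\Sigma=\{\sigma\in\spec_b(A):|\Im\sigma|<m/2\}
\]
of the boundary spectrum. Let $\M=\{\mu_1,\dots,\mu_N\}$ be the set of numbers $\Re\sigma/m$ with $\sigma\in\Sigma$. Let $\E$ be the additive semigroup generated by $0$, $-1$, and the nonpositive differences $\Im\sigma-\Im\sigma'$ with $\sigma,\sigma'\in\Sigma$. Each interval $[-J,0]$ contains only finitely many points of $\E$.

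\begin{theorem}[Gil, Krainer, Mendoza]\label{Main}
Assume \eqref{RayConditions}. For $\varphi\in C^\infty(M;\End(E))$ and $\ell\in\N$ with $m\ell>n$,
\begin{multline}\label{Expansion}
\Tr\bigl(\varphi(A_\Dom-\lambda)^{-\ell}\bigr)\sim
\sum_{j=0}^{n-1}\alpha_j\lambda^{\frac{n-j}{m}-\ell}+\alpha_n\lambda^{-\ell}\log\lambda\\
+\sum_{\nu\in\E}r_\nu(\lambda^{i\mu_1},\dots,\lambda^{i\mu_N},\log\lambda)\,\lambda^{\frac{\nu}{m}-\ell}
\end{multline}
as $|\lambda|\to\infty$ in $\Lambda$. Here $\alpha_j\in\C$ and $r_\nu=p_\nu/q^{k_\nu}$, with $k_\nu\in\N$ and $p_\nu,q\in\C[z_1,\dots,z_{N+1}]$. The function $q(\lambda^{i\mu_1},\dots,\lambda^{i\mu_N},\log\lambda)$ is bounded away from zero for large $\lambda\in\Lambda$.
\end{theorem}

The expansion holds in the sense of symbols. That is, if the series is cut off just before the term indexed by $\nu$, then the $k$-th derivative of the remainder is $\Oh(|\lambda|^{\nu/m-\ell-k+\eps})$, uniformly in $\Lambda$, for all $k\geq0$ and $\eps>0$. Listing the powers of $\lambda$ in decreasing order gives \cite[Theorem 1.4]{GKM}, together with the description of the exponents and phases in \cite[(1.7)]{GKM}. The proof also shows that one explicit polynomial $q$ serves for all $\nu$, $\varphi$, and $\ell$. The simplifications that occur for stationary domains and for vertically aligned $\Sigma$ are recovered in Remark~\ref{SpecialCases}.

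From earlier work we take the resolvent formula of \cite{GKM2} and the expansions in \cite{GKM5a} of those of its factors that do not involve the domain. They are stated as Theorem~\ref{Known}, and they are also the starting point of \cite{GKM}. No result of \cite{GKM} is used. The present argument replaces Sections 2--4, Proposition 5.3, and the appendix of that paper in the proof of the trace expansion. It does not reprove the description of the limit sets as tori, which the theorem turns out not to need.

Two observations account for the saving. First, the expansion tolerates the loss of any fixed power of $\log\lambda$, since such a power can be put into both numerator and denominator. So there is no need to find the limiting position of $\kappa_\varrho^{-1}D$, or to resolve the Jordan structure of the action as in \cite[Lemma 3.11]{GKM}. A determinant bounded below by a negative power of $\log|\lambda|$ is enough. Second, the trace is holomorphic and polynomially bounded, so it suffices to expand it on one ray. No calculus of operator-valued symbols with rational coefficients is then required.

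Several of the ideas have precedents. For model operators, unusual terms in such expansions were found by Falomir, Muschietti, Pisani, and Seeley \cite{FMPS}, among others. For Laplace-type operators on straight cones they were derived from explicit finite determinants by Kirsten, Loya, and Park \cite{KLP}, and by Hillairet and Kokotov \cite{HK}. Proposition~\ref{Transversal} is a form of the necessary condition for minimal growth in \cite[Section 8]{GKM1}, continued to complex dilations as in \cite[Section 2]{GKM}. The basis in Section~\ref{sec:Orbit} corresponds to the first step of \cite[Lemma 3.5]{GKM}. The propagation of an expansion from a ray to a sector is a known use of the Phragm\'en--Lindel\"of principle; see Fruchard and Zhang \cite{FZ} for power series.

\medskip
The paper is arranged as follows. In Section~\ref{sec:Model} the ray condition for $A_\wedge$ is turned into an inequality in $\Sing$. Section~\ref{sec:Orbit} deduces the bound for the determinant, and Section~\ref{sec:Trace} proves Theorem~\ref{Main}. The appendix contains the definitions of the expansions we use and two lemmas about them.

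\section{Transversality for the model operator}\label{sec:Model}

We begin with two normalizations. Multiplying $A$ by a constant of modulus one does not change the domains, $\theta$, or $\Sigma$. It multiplies the powers of $\lambda$ by constants and adds a constant to $\log\lambda$, which preserves the form of \eqref{Expansion}. So we may assume that
\[
\Lambda=\{\lambda:|\arg\lambda|\leq a\}\cup\{0\},\qquad 0\leq a<\pi,
\]
and use the principal logarithm.

Next, \eqref{RayConditions} persists when $a$ is increased slightly. For the $c$-symbol this follows from homogeneity and the compactness of the unit sphere bundle. For $A_\wedge$ it follows from the Neumann series: a resolvent bound $C/|\lambda|$ at $\lambda$ gives the bound $2C/|\lambda|$ on the disc of radius $|\lambda|/(2C)$ about $\lambda$. We replace $\Lambda$ by such a larger sector. It is then enough to prove \eqref{Expansion} in every strictly narrower sector with the same axis.

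From now on $\lambda=e^{mt}$ and $\varrho=|\lambda|^{1/m}=e^{\Re t}$, where $t$ ranges over the half-strip
\[
S=\{t\in\C:\Re t\geq s_0,\ |\Im t|\leq\beta\},\qquad\beta=a/m>0.
\]
The number $s_0\geq1$ is large, and may be increased finitely many times. We fix a norm on $\Sing$ and define $\ga\in\End(\Sing)$ by $\kappa_\varrho^{-1}=e^{(\log\varrho)\ga}$. Thus
\begin{equation}\label{ComplexDilation}
e^{t\ga}=e^{i(\Im t)\ga}\kappa_\varrho^{-1},
\end{equation}
and the first factor and its inverse are bounded on $S$. Let $K$ be the image of $\ker(A_{\wedge,\max}-1)$ in $\Sing$.

\begin{proposition}\label{Transversal}
There is a constant $C$ such that $\|v\|\leq C\dist(v,K)$ for all $t\in S$ and $v\in e^{t\ga}D$.
\end{proposition}

\begin{proof}
The operator $(A_{\wedge,\Dom_\wedge}-\lambda)^{-1}(A_\wedge-\lambda)$ on $\Dom_{\wedge,\max}$ is the identity on $\Dom_\wedge$. It therefore induces a map $\pi(\lambda)\in\End(\Sing)$, holomorphic in $\lambda$, which is the identity on $D$. Hence
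\[
\Pi(t)=e^{t\ga}\pi(e^{mt})e^{-t\ga}
\]
is holomorphic in $t$ and is the identity on $e^{t\ga}D$. It suffices to show that $\Pi(t)$ is uniformly bounded and vanishes on $K$, because then $v=\Pi(t)(v-v')$ for every $v'\in K$.

Put $\hat\lambda=\lambda/|\lambda|$. By \eqref{Homogeneity}, $\kappa_\varrho^{-1}\pi(\lambda)\kappa_\varrho$ is induced by the map
\begin{equation}\label{Rescaled}
u\mapsto w=\varrho^m\kappa_\varrho^{-1}(A_{\wedge,\Dom_\wedge}-\lambda)^{-1}\kappa_\varrho(A_\wedge-\hat\lambda)u,
\end{equation}
and $(A_\wedge-\hat\lambda)w=(A_\wedge-\hat\lambda)u$. Minimal growth and the unitarity of $\kappa_\varrho$ give $\|w\|\leq C\|(A_\wedge-\hat\lambda)u\|$. So \eqref{Rescaled} is uniformly bounded in the graph norm, and $\Pi(t)$ is uniformly bounded by \eqref{ComplexDilation}.

For real $t$ we have $\hat\lambda=1$, and \eqref{Rescaled} shows that $\Pi(t)K=0$. By the identity theorem this holds for all $t\in S$.
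\end{proof}

\section{A determinant along the orbit}\label{sec:Orbit}

Recall from \cite[Section 2]{GKM5a} that $\Sing=\bigoplus_{\sigma\in\Sigma}\Sing_\sigma$, where $\Sing_\sigma$ is the space of solutions of $A_\wedge\psi=0$ of the form $\psi=x^{i\sigma}\sum_kc_k(y)\log^kx$. On $\Sing_\sigma$ the map $\ga$ is thus $-m/2-i\sigma$ plus a nilpotent map. We separate the real parts of the eigenvalues by writing
\[
\Sing^\tau=\bigoplus_{\Im\sigma=\tau}\Sing_\sigma,\qquad \ga=(\tau-m/2)+\gb\quad\text{on }\Sing^\tau.
\]
The entries of $e^{t\gb}$ are linear combinations of the functions $t^je^{-im\mu t}$ with $\mu\in\M$ and $0\leq j<h=\dim\Sing$. In particular,
\begin{equation}\label{PolynomialGrowth}
\|e^{\pm t\gb}\|\leq C|t|^h\quad\text{on }S.
\end{equation}

Let $d=\dim D$. Choose a basis $e_1,\dots,e_d$ of $D$ by extending bases of the subspaces $D\cap\bigoplus_{\tau'\leq\tau}\Sing^{\tau'}$ successively as $\tau$ increases. Then
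\[
e_k=\sum_{\tau\leq\tau_k}e_k^\tau,\qquad e_k^\tau\in\Sing^\tau,
\]
where $\tau_k$ is the stage at which $e_k$ is added. The top components $g_k=e_k^{\tau_k}$ are linearly independent. Indeed, a nontrivial relation among those with $\tau_k=\tau$ would put the corresponding combination of the $e_k$ into the preceding subspace.

Define maps $\C^d\to\Sing$ by their columns:
\[
W(t)=\bigl[e^{(m/2-\tau_k)t}e_k\bigr]_{k=1}^d,\qquad
V(t)=e^{t\ga}W(t),\qquad
V_0(t)=e^{t\gb}\bigl[g_k\bigr]_{k=1}^d.
\]
The map $W(t)$ is an isomorphism onto $D$, so $V(t)$ takes values in $e^{t\ga}D$. Its $k$-th column is
\begin{equation}\label{Columns}
e^{t\gb}g_k+\sum_{\tau<\tau_k}e^{(\tau-\tau_k)t}e^{t\gb}e_k^\tau.
\end{equation}
The exponents $\tau-\tau_k$ belong to $\E$, and $V-V_0=\Oh(e^{-\delta\Re t})$ for some $\delta>0$.

\begin{proposition}\label{LowerBound}
Let $F_0:\Sing\to\C^d$ be a linear map with kernel $K$, and put $\Delta_0(t)=\det(F_0V_0(t))$. If $s_0$ is large enough, there is $c>0$ such that
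\[
|\Delta_0(t)|\geq c\,|t|^{-hd}\quad\text{for all }t\in S.
\]
\end{proposition}

\begin{proof}
Since $\dist(v,K)\leq C\|F_0v\|$ on $\Sing$, Proposition~\ref{Transversal} gives $\|V(t)\xi\|\leq C\|F_0V(t)\xi\|$ for $\xi\in\C^d$. By \eqref{PolynomialGrowth} and the independence of the $g_k$, we also have $\|\xi\|\leq C|t|^h\|V_0(t)\xi\|$. Combining these inequalities with the estimate for $V-V_0$, we get
\[
\|\xi\|\leq C|t|^h\bigl(\|F_0V_0(t)\xi\|+e^{-\delta\Re t}\|\xi\|\bigr).
\]
For large $\Re t$ the last term can be absorbed on the left. Every eigenvalue of $F_0V_0(t)$ then has modulus at least $|t|^{-h}/(2C)$.
\end{proof}

\section{Asymptotic structure of the trace}\label{sec:Trace}

We first state the results we take from \cite{GKM2,GKM5a}. Log-polyhomogeneous families are defined in Definition~\ref{LogPhg}. The spaces $\Sing$ and $\Hil_\wedge$ carry the action $\kappa_\varrho$, while $\C^d$ and $\C$ carry the trivial action. Sections supported in a collar of $Y$ are regarded as living on both $M$ and $Y^\wedge$. A cut-off function is an element of $C_c^\infty([0,1))$ equal to $1$ near $0$.

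\begin{theorem}[\cite{GKM2,GKM5a}]\label{Known}
Under \eqref{RayConditions}, $\Lambda$ is a sector of minimal growth for $A_\Dom$. For large $R$ there are smooth families $B(\lambda):\Hil\to\Dom_{\min}$ and $T(\lambda):\Hil\to\C^d$ on $\Lambda_R$ such that $1-B(\lambda)(A-\lambda)$ and $T(\lambda)(A-\lambda)$ vanish on $\Dom_{\min}$. Denote the induced maps by $P(\lambda):\Sing\to\Hil$ and $F(\lambda):\Sing\to\C^d$. The following hold for $\varphi$ and $\ell$ as in Theorem~\ref{Main}.
\begin{enumerate}[$(i)$]
\item The restriction $F_D(\lambda)=F(\lambda)|_D$ is invertible, and
\[
(A_\Dom-\lambda)^{-1}=B(\lambda)+P(\lambda)F_D(\lambda)^{-1}T(\lambda).
\]
\item The operator $\varphi\,\partial_\lambda^{\ell-1}B(\lambda)$ is of trace class, and its trace is log-polyhomogeneous of order $n-m\ell$. The terms of order greater than $-m\ell$ contain no logarithm, and those of order $-m\ell$ contain at most its first power.
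\item For every cut-off function $\omega$, the families $T(\lambda)(1-\omega)$ and $(1-\omega)\varphi P(\lambda)$ decrease rapidly with all derivatives. The families $T(\lambda)\omega:\Hil_\wedge\to\C^d$ and $\omega\varphi P(\lambda):\Sing\to\Hil_\wedge$ are log-polyhomogeneous of orders $-m$ and $0$.
\item The family $F(\lambda)$ is log-polyhomogeneous of order $0$. Its part of order $0$ contains no logarithm and is the map $F_\wedge(\lambda)$ induced on $\Sing$ by $T_\wedge(\lambda)(A_\wedge-\lambda)$. Here $T_\wedge(\lambda):\Hil_\wedge\to\C^d$ is an operator with kernel $(A_\wedge-\lambda)\Dom_{\wedge,\min}$.
\end{enumerate}
\end{theorem}

The construction, part $(i)$, and the operator $T_\wedge$ are in \cite[Sections 5 and 6]{GKM2}, and are summarized in \cite[Section 3]{GKM5a}. Part $(ii)$ is \cite[Theorem 4.4]{GKM5a}, part $(iii)$ is \cite[Propositions 5.5 and 5.20]{GKM5a}, and the expansion in $(iv)$ is \cite[Proposition 5.10]{GKM5a}. Parts $(ii)$--$(iv)$ concern $A$ alone and say nothing about $F_D(\lambda)^{-1}$.

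By $(iv)$, the map $F_0=F_\wedge(1)$ annihilates the class of $u$ exactly when $(A_\wedge-1)u\in(A_\wedge-1)\Dom_{\wedge,\min}$. So $\ker F_0=K$, and Proposition~\ref{LowerBound} applies to $F_0$.

The proof below uses the algebra $\A$ of Definition~\ref{Algebra}. Its elements are the functions on $S$ with a differentiable expansion $\sum_{\nu\in\E}e^{\nu t}u_\nu$, where $u_\nu$ is a polynomial in $t$ and the $e^{\pm im\mu_jt}$ with coefficients depending on $\Im t$.

\begin{proof}[Proof of Theorem~\ref{Main}]
Since $(\ell-1)!\,(A_\Dom-\lambda)^{-\ell}=\partial_\lambda^{\ell-1}(A_\Dom-\lambda)^{-1}$, parts $(i)$ and $(ii)$ show that $(A_\Dom-\lambda)^{-\ell}$ is of trace class. Moving $T(\lambda)$ to the front in the finite rank term, we obtain
\begin{equation}\label{TraceSplit}
(\ell-1)!\,\Tr\bigl(\varphi(A_\Dom-\lambda)^{-\ell}\bigr)
=\Tr\bigl(\varphi\,\partial_\lambda^{\ell-1}B\bigr)+\partial_\lambda^{\ell-1}\Tr\bigl(QF_D^{-1}\bigr),
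\end{equation}
where $Q=T\varphi P:\Sing\to\C^d$. Part $(iii)$ and the identity
\[
Q=(T\omega)(\omega\varphi P)+T(1-\omega^2)\varphi P
\]
show that $Q$ is log-polyhomogeneous of order $-m$, the last term being rapidly decreasing.

\smallskip
\emph{Step 1: the trace as a quotient.} Consider the $d\times d$ matrices
\[
X=FW=(Fe^{-t\ga})V,\qquad Z=\lambda QW=(\lambda Qe^{-t\ga})V.
\]
Their entries lie in $\A$ by Lemma~\ref{Conversion} and \eqref{Columns}. The determinant $\Delta=\det X\in\A$ does not vanish on $S$, by $(i)$. Since $F_D^{-1}=WX^{-1}$, Cramer's rule gives
\[
\Tr(QF_D^{-1})=\lambda^{-1}U_1/\Delta,\qquad U_1=\Tr(Z\adj X)\in\A.
\]
Now $\partial_\lambda=(m\lambda)^{-1}\partial_t$, and $\A$ is closed under $\partial_t$. By the quotient rule, the last term in \eqref{TraceSplit} is therefore $\lambda^{-\ell}U_\ell/\Delta^\ell$ with $U_\ell\in\A$.

Restrict the expansion in $(ii)$, divided by $(\ell-1)!$, to $\lambda>0$. Let $\alpha_j$ be the coefficient of $\lambda^{(n-j)/m-\ell}$ for $j<n$, and let $\alpha_n$ be that of $\lambda^{-\ell}\log\lambda$. By Lemma~\ref{Conversion}, the rest of this trace is $\lambda^{-\ell}$ times the restriction of an element of $\A$. Define, for $t\in S$,
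\[
f(t)=\lambda^\ell\Tr\bigl(\varphi(A_\Dom-\lambda)^{-\ell}\bigr)-\sum_{j=0}^{n-1}\alpha_j\lambda^{\frac{n-j}{m}}-\alpha_n\log\lambda.
\]
Putting the two contributions over a common denominator, we find $U\in\A$ such that
\begin{equation}\label{Quotient}
f(t)=U(t)/\Delta(t)^\ell\quad\text{for real }t.
\end{equation}

\smallskip
\emph{Step 2: the expansion on the axis.} Let $\Rat$ be the ring generated over $\C$ by the functions $t$, $e^{\pm im\mu_jt}$, and $1/\Delta_0(t)$. By Proposition~\ref{LowerBound}, each element of $\Rat$ is holomorphic on $S$ and is bounded there by a constant times a power of $|t|$.

For real $t$, the part of order $0$ of $Fe^{-t\ga}$ is $F_\wedge(\varrho^m)\kappa_\varrho=F_0$, and that of $V$ is $V_0$. Hence the part of order $0$ of $\Delta$ is $\Delta_0$. On the real axis we can thus write
\[
\Delta=\Delta_0(1-\eta),\qquad \eta\sim\sum_{\nu\in\E,\ \nu<0}e^{\nu t}\eta_\nu(t),\qquad\eta_\nu\in\Rat.
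\]
In particular $\eta$ decays exponentially. Insert the geometric series $\Delta^{-1}=\Delta_0^{-1}\sum_k\eta^k$ into \eqref{Quotient} and collect equal exponents. Only finitely many $k$ contribute to a given exponent. This gives $f_\nu\in\Rat$ such that, for every $J\in\N$,
\begin{equation}\label{OnTheAxis}
f(t)=\sum_{\nu\in\E,\ \nu\geq-J}e^{\nu t}f_\nu(t)+\Oh(e^{-Jt})\quad\text{as }t\to+\infty.
\end{equation}

\smallskip
\emph{Step 3: the expansion in the sector.} Fix $\lambda_1\in\Lambda_R$. The resolvent identity gives
\[
(A_\Dom-\lambda)^{-\ell}=(A_\Dom-\lambda_1)^{-\ell}\bigl(1+(\lambda-\lambda_1)(A_\Dom-\lambda)^{-1}\bigr)^\ell.
\]
By minimal growth, this family is holomorphic and bounded in trace norm on $\Lambda_R$. So $f$ is holomorphic and $\Oh(e^{m\ell\Re t})$ on $S$. Lemma~\ref{RayToSector} now extends \eqref{OnTheAxis}, with all derivatives, to every narrower half-strip. Since $\lambda^k\partial_\lambda^k$ is a polynomial in $\partial_t$, this is \eqref{Expansion} with $r_\nu=f_\nu$, in the sense stated after the theorem.

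It remains to clear denominators. Put $z_j=e^{im\mu_jt}=\lambda^{i\mu_j}$ and recall that $t=m^{-1}\log\lambda$. The determinant $\Delta_0$ is a polynomial in $t$ and the $z_j^{-1}$, of degree at most $d$ in each $z_j^{-1}$. Therefore
\[
q=t^{hd}(z_1\cdots z_N)^{d+1}\Delta_0
\]
is a polynomial in $z_1,\dots,z_N,t$, and so is $q^{k}f_\nu$ when $k$ is large enough. The $|z_j|$ are bounded below on $S$. By Proposition~\ref{LowerBound}, so is $|q|$.
\end{proof}

\begin{remark}\label{SpecialCases}
The expansions of $B$, $Fe^{-t\ga}$, and $Qe^{-t\ga}$ have integer orders and no phases, so all other exponents and all phases come from $V$. If every $\sigma\in\Sigma$ has the same real part $c_0$, replace $W$ by $e^{ic_0t}W$. This removes the phases from $V$, and the $r_\nu$ are rational functions of $\log\lambda$ alone. If $\Dom$ is stationary, take instead $W(t)=e^{-t\ga}[e_k]_{k=1}^d$. Then $V=V_0$ is constant, and $\Delta_0$ is a nonzero constant by Proposition~\ref{Transversal}. Only integers $\nu$ occur, and the $r_\nu$ are polynomials in $\log\lambda$.

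Finally, the $\alpha_j$ come from $B$ alone. They are the domain-independent coefficients of the partial expansion in \cite{GKM5a}, whose remainder is shown there to be $\Oh(|\lambda|^{-\ell})$.
\end{remark}

\appendix
\section{Expansions in a half-strip}

We keep the notation $\lambda=e^{mt}$ and $\varrho=|\lambda|^{1/m}$, and write $t=s+iy$.

\begin{definition}\label{LogPhg}
Let $G(\lambda)$, $\lambda\in\Lambda_R$, be a smooth family of bounded operators between Hilbert spaces with group actions $\kappa$ and $\kappa'$. It is \emph{log-polyhomogeneous of order $\nu$} if there are smooth families $G_{jk}$ on $\Lambda\setminus0$, for $j\geq0$ and $0\leq k\leq k_j$, such that
\[
G_{jk}(r^m\lambda)=r^{\nu-j}\kappa'_rG_{jk}(\lambda)\kappa_r^{-1}\quad\text{for }r>0,
\]
and such that, for all $J,l,l'\in\N_0$ and $\eps>0$,
\[
\Bigl\|(\kappa'_\varrho)^{-1}\,\partial_\lambda^{l}\partial_{\bar\lambda}^{l'}\Bigl(G-\sum_{j<J}\sum_kG_{jk}\log^k|\lambda|\Bigr)\kappa_\varrho\Bigr\|
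=\Oh\bigl(\varrho^{\nu-J+\eps}|\lambda|^{-l-l'}\bigr).
\]
\end{definition}

By the Leibniz rule, a product of such families is again log-polyhomogeneous, and the orders add.

\begin{definition}\label{Algebra}
A smooth function $u$ on $S$ belongs to $\A$ if there are functions $u_\nu$, $\nu\in\E$, with the following properties. Each $u_\nu$ is a polynomial in $t$ and the $e^{\pm im\mu_jt}$ whose coefficients are smooth functions of $y$. For every $J\in\N$, the difference $u-\sum_{\nu\geq-J}e^{\nu t}u_\nu$ and all its derivatives are $\Oh(e^{-Js})$.
\end{definition}

Since $\E$ is a semigroup with finitely many points in each interval $[-J,0]$, the space $\A$ is an algebra closed under $\partial_t=\frac12(\partial_s-i\partial_y)$. Its expansions may be multiplied and differentiated term by term.

\begin{lemma}\label{Conversion}
If $G(\lambda):\Sing\to\C^d$ is log-polyhomogeneous of order $\nu$, then the entries of $e^{-\nu t}G(e^{mt})e^{-t\ga}$ belong to $\A$. The same holds for scalar $G$, without the factor $e^{-t\ga}$.
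\end{lemma}

\begin{proof}
We have $e^{-t\ga}=\kappa_\varrho e^{-iy\ga}$ and $\log|\lambda|=m(t-iy)$. By homogeneity,
\[
e^{-\nu t}G_{jk}(e^{mt})e^{-t\ga}=e^{-jt}\cdot e^{i(j-\nu)y}G_{jk}(e^{imy})e^{-iy\ga},
\]
so the terms have the required form. The remainder estimates carry over because $\partial_t=m\lambda\partial_\lambda$, $\partial_{\bar t}=m\bar\lambda\partial_{\bar\lambda}$, and $\partial_te^{-t\ga}=-e^{-t\ga}\ga$.
\end{proof}

The last lemma uses the Phragm\'en--Lindel\"of principle in this form: a holomorphic function on a closed horizontal half-strip is bounded if it is bounded on the boundary and grows at most exponentially.

\begin{lemma}\label{RayToSector}
Let $f$ and $f_\nu$, $\nu\in\E$, be holomorphic on $S$. Suppose that $f=\Oh(e^{bs})$ for some $b>0$, that each $f_\nu$ grows at most like a power of $|t|$, and that \eqref{OnTheAxis} holds for every $J$. Then, for $\nu\in\E$, $\eps>0$, and $\beta'<\beta$, the function
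\begin{equation}\label{Remainder}
f-\sum_{\nu'\in\E,\ \nu'>\nu}e^{\nu't}f_{\nu'}
\end{equation}
and all its derivatives are $\Oh(e^{(\nu+\eps)s})$ as $s\to\infty$ with $|y|\leq\beta'$.
\end{lemma}

\begin{proof}
The function $w_J=f-\sum_{\nu'\geq-J}e^{\nu't}f_{\nu'}$ is $\Oh(e^{-Js})$ on the real axis. On $S$ it is $\Oh(e^{bs})$, with the same $b$ for every $J$. The holomorphic function
\[
w_J(t)\exp\Bigl(Jt+i\,\frac{J+b}{2\beta}\,t^2\Bigr)
\]
has modulus $|w_J(t)|\,e^{s(J-(J+b)y/\beta)}$. It is thus bounded on the boundary of $S\cap\{y\geq0\}$ and grows at most exponentially, so it is bounded on that set. The same argument with $-i$ in place of $i$ applies to $y\leq0$. Hence
\[
|w_J(t)|\leq C_J\,e^{s(b-J(1-|y|/\beta))}\quad\text{on }S.
\]

Fix $\beta''$ with $\beta'<\beta''<\beta$. For large $J$ we have $w_J=\Oh(e^{\nu s})$ on $|y|\leq\beta''$. The function \eqref{Remainder} differs from this $w_J$ by finitely many terms $e^{\nu't}f_{\nu'}$ with $\nu'\leq\nu$, so it is $\Oh(e^{(\nu+\eps)s})$ there. Cauchy's estimates give the same bound for its derivatives on $|y|\leq\beta'$.
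\end{proof}

\begin{thebibliography}{9}

\bibitem{FMPS}
H.~Falomir, M.A.~Muschietti, P.A.G.~Pisani, and R.~Seeley, \emph{Unusual poles of the $\zeta$-functions for some regular singular differential operators}, J. Phys. A \textbf{36} (2003), no. 39, 9991--10010.

\bibitem{FZ}
A.~Fruchard and C.~Zhang, \emph{Remarques sur les d\'eveloppements asymptotiques}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{8} (1999), no. 1, 91--115.

\bibitem{GKM2}
J.~Gil, T.~Krainer, and G.~Mendoza, \emph{Resolvents of elliptic cone operators}, J. Funct. Anal. \textbf{241} (2006), no. 1, 1--55.

\bibitem{GKM1}
\bysame, \emph{Geometry and spectra of closed extensions of elliptic cone operators}, Canad. J. Math. \textbf{59} (2007), no. 4, 742--794.

\bibitem{GKM5a}
\bysame, \emph{Trace expansions for elliptic cone operators with stationary domains}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6495--6522; arXiv:0811.3776. Statement numbers follow the preprint, as quoted in \cite[Section 5]{GKM}.

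\bibitem{GKM}
\bysame, \emph{Dynamics on Grassmannians and resolvents of cone operators}, Anal. PDE \textbf{4} (2011), no. 1, 115--148; arXiv:0907.0023. Statement numbers follow the preprint.

\bibitem{HK}
L.~Hillairet and A.~Kokotov, \emph{Krein formula and $S$-matrix for Euclidean surfaces with conical singularities}, arXiv:1011.5034.

\bibitem{KLP}
K.~Kirsten, P.~Loya, and J.~Park, \emph{Exotic expansions and pathological properties of $\zeta$-functions on conic manifolds}, J. Geom. Anal. \textbf{18} (2008), no. 3, 835--888.

\end{thebibliography}
\end{document}
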